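# A sharp limit on the rate thickening of molecular friction, with application to NMR MGSE spectra of glycerol/water mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

A low-frequency ridge in the velocity auto-correlation spectrum $D(\omega)$ of glycerol/water mixtures has been read as a rate thickening of friction and modelled by water molecules tied with springs to heavy clusters. We determine how large this effect can be when the interaction, masses and frictions are arbitrary and the particles exchange momentum with a fluctuating solvent. We prove that, between any lower frequency and $\omega$, the effective friction $k_BT/D$ grows by at most the fraction $\omega^2\tau^2+\kappa\,\ell\sqrt{\omega/2\nu}$. Here $\tau$ is the momentum relaxation time of the particles, $\ell$ their hydrodynamic size, $\nu$ the kinematic viscosity, and $\kappa$ an explicit factor that tends to one at low frequency. The bound does not depend on the potential, and both coefficients are optimal. Below 3 kHz, aggregates of size 10 nm can thicken the friction by no more than 0.1%. Molecular clusters and their vortices therefore cannot account for a pronounced ridge within this class of models.

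**Keywords:** molecular dynamics; glycerol/water mixture; gradient spin-echo; velocity auto-correlation; hydrodynamic fluctuations; rate thickening

## 1. Introduction

The velocity auto-correlation spectrum (VAS) of a molecule in a liquid records how its neighbours resist its motion on different time scales. The modulated gradient spin echo (MGSE) method gives access to the VAS at kilohertz frequencies [1,2].

Stepišnik, Mattea, Stapf and Mohorič [3] applied the method to glycerol/water (G/W) mixtures. From 10 vol% of glycerol upwards they found a ridge at low frequencies, which levels off as the frequency rises. They concluded that friction thickens with the rate of motion, and suggested that this assists protein folding. Their explanation is a Langevin model of massless water molecules and heavy clusters, with equal frictions and equal harmonic couplings, in a solvent at rest. They offer the model as qualitative. It leaves open how much thickening realistic interactions can produce, and whether the hydrodynamic vortices discussed in [2,3] can enhance it.

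Two limiting cases are understood. Without inertia, equilibrium motion is a reversible diffusion, and the spectral theorem makes the VAS non-decreasing for every potential (see, e.g., [4]). Dechant [5] obtained two-sided bounds on power spectra of overdamped systems and named the underdamped case as an open question.

With the inertia of the solvent included, linear hydrodynamics gives a $\sqrt\omega$ decrease of the VAS for a sphere [6,7] and for suspensions [8]. This is the long-time tail of Alder and Wainwright [9], which is also seen in simulations of water [10]. These results are linear, asymptotic or numerical. To our knowledge, no finite-frequency bound has been available that covers anharmonic forces together with the inertia of both particles and solvent.

Here we prove such a bound and show that it is sharp. The main difficulty is that a momentum-conserving solvent has arbitrarily slow modes, which the interactions couple nonlinearly. The proof uses time reversal, which Hérau, Hitrik and Sjöstrand [11] exploited for the Kramers operator, and an inverse-dissipation norm of the kind used by Kipnis and Varadhan [4]. The new steps are an identity comparing two frequencies and a resolvent estimate obtained by reversing only the fast velocities. The work is theoretical and contains no new measurements.

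## 2. NMR gradient spin-echo method

For the velocity component $v_z$ of a tagged molecule along the gradient, the VAS is

$$D(\omega)=\int_0^\infty\langle v_z(t)v_z(0)\rangle\cos\omega t\,dt ,\tag{1}$$

with the usual convergence factor $e^{-0t}$. As in [3], we call $k_BT/D(\omega)$ the effective friction. Rate thickening means that $D(\omega_1)>D(\omega_2)$ for some $\omega_1<\omega_2$.

In the Gaussian phase approximation, the echo attenuation caused by the phase wave vector $q(t)$ is [1]

$$\beta=\frac1\pi\int_0^\infty|\hat q(\omega)|^2D(\omega)\,d\omega .\tag{2}$$

For $n$ ideal refocusing pulses with spacing $t_e$ in a constant gradient, $q(t)$ is proportional to $\varphi(t/t_e)$. Here $\varphi$ is a triangular wave of slope $\pm1$ that vanishes at each echo. Since $\int\varphi^2=n/12$ and $\int\varphi'^2=n$, Parseval's formula gives the apparent diffusion coefficient

$$D_{\rm app}(t_e)=\frac{\beta}{\int q^2dt}=\int_0^\infty D(y/t_e)\,dP(y),\qquad \int dP=1,\quad\int y^2dP=12 .\tag{3}$$

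The weight $dP\propto|\hat\varphi(y)|^2dy$ depends only on $n$. For long trains it lies almost entirely at $y=\pi$.

## 3. Model

### 3.1 Particles in a fluctuating solvent

Consider $N$ particles, such as water molecules, glycerol molecules or clusters. They have positions $x$, velocities $v$, a diagonal mass matrix $M$, a potential $U(x)$ and a symmetric positive friction matrix $\Gamma(x)$.

The solvent has density $\rho$ and viscosity $\eta=\rho\nu$. Its flow $u=\sum_ju_je_j$ is expanded in finitely many orthonormal divergence-free Fourier modes, with decay rates $r_j=\nu k_j^2>0$. No estimate below depends on the number of modes. Let $E_j(x)\in\mathbb R^{3N}$ list the values of $e_j$ at the particles, possibly averaged over their size, and put $\bar u=\sum_ju_jE_j$. The equations of motion are

$$\begin{aligned}M\dot v&=-\nabla U-\Gamma(v-\bar u)+F,\\ \rho\,\dot u_j&=-\rho r_ju_j+E_j\cdot\left[\Gamma(v-\bar u)-F\right]+F_j .\end{aligned}\tag{4}$$

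The independent white noises $F$ and $F_j$ have intensities $2k_BT\,\Gamma$ and $2k_BT\rho r_j$. This is the standard frictional coupling of particles to fluctuating Stokes flow [12,13]. The model of [3] is the case with no flow modes, scalar $\Gamma$ and harmonic $U$.

The particles, or the centre of a bound aggregate, move in a periodic box. We assume that $U$ is smooth, that it tends to $+\infty$ at any hard cores and at infinite extension, and that $e^{-U/k_BT}$ is integrable. We also assume that $\Gamma$, $\Gamma^{-1}$ and $E_j$ are smooth and bounded. Thus $U$ may have any number of wells and barriers, and clusters may form and break.

Two parameters enter the result. The first is the longest momentum relaxation time, defined through the steady mobility matrix $\mu$:

$$\mu(x)=\Gamma^{-1}+\sum_j\frac{E_jE_j^{\mathsf T}}{\rho r_j},\qquad \tau=\sup_x\big\|M^{1/2}\mu(x)M^{1/2}\big\| .\tag{5}$$

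The second is the hydrodynamic size $\ell$. It is any length such that, for all $x$, all $r>0$ and all flows $u$ made of modes with $r_j<r$,

$$\bar u\cdot\Gamma\bar u\le\varepsilon(r)\,\eta\!\int|\nabla u|^2,\qquad\varepsilon(r)=\frac2\pi\,\ell\sqrt{r/\nu}.\tag{6}$$

For a solvent at rest, $\ell=0$.

To evaluate $\ell$, put $k_c=\sqrt{r/\nu}$. The Cauchy–Schwarz inequality gives, at every point,

$$|u|^2\le\frac23\int_{|k|<k_c}\frac{d^3k}{(2\pi)^3k^2}\int|\nabla u|^2=\frac{k_c}{3\pi^2}\int|\nabla u|^2 .\tag{7}$$

In a box of side $L_b$, the sum over modes exceeds this integral by at most $O(1/L_b)$. This adds $O(\ell/L_b)$ to the quantity $W$ of Eq. (13) and vanishes for a large box. For beads with frictions $6\pi\eta a_i$, Eq. (7) gives $\ell=\sum_ia_i$ in every arrangement.

For a compact aggregate, hydrodynamic screening removes the dependence on $N$. Suppose all beads stay within a ball of radius $R$. Put the near-field flow into $\Gamma$, taken as the inverse Rotne–Prager matrix [14], and retain the inertia of the modes with $k<\delta/R$. This mobility matrix is the Gram matrix of uniform surface forces, so

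$$\bar u\cdot\Gamma\bar u\le\eta\int|\nabla\tilde u|^2$$

for every decaying divergence-free field $\tilde u$ that equals $u$ in the ball.

We build $\tilde u$ in two parts. Extend the central value $u(0)$ by the Stokes flow around the ball, which dissipates $6\pi\eta R|u(0)|^2$. Extend $u-u(0)$ by cutting off its vector potential between radii $R$ and $2R$. This part dissipates at most $C\eta R^3\sup|\nabla u|^2\le C'(k_cR)^3\eta\int|\nabla u|^2$. The triangle inequality and Eq. (7) then give $\ell=R\,[1+O(\delta)]$, with an absolute constant.

### 3.2 Generator and dissipation

In the derivations we set $k_BT=1$ and use the variables $z=(p,\xi)$, with $p=M^{1/2}v$ and $\xi_j=\sqrt\rho\,u_j$. The equilibrium density is proportional to $e^{-U-|z|^2/2}$. Scalar products and norms refer to it, and are conjugate-linear in the first argument. Write $\partial$ for the gradient in $z$ and $\partial_j=\partial/\partial\xi_j$, and define

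$$\sigma=\Gamma^{1/2}M^{-1/2},\qquad c_j=\Gamma^{1/2}E_j/\sqrt\rho,\qquad K=\sigma\partial_p-\sum_jc_j\partial_j .$$

The generator of Eq. (4) is $L=A-S$. The Liouville operator $A$ is antisymmetric and acts on $(x,p)$ only. The dissipative part is

$$S=K^*K+\sum_jr_j\partial_j^*\partial_j=\partial^*\Lambda(x)\,\partial,\qquad \bar y\cdot\Lambda y=\Big|\sigma y_p-\sum_jc_jy_j\Big|^2+\sum_jr_j|y_j|^2 .$$

Put $\mathcal E(f,g)=\langle\partial f,\Lambda\partial g\rangle$ and $\mathcal E(f)=\mathcal E(f,f)$. Let $\mathcal R$ denote time reversal, $z\to-z$. Then

$$\langle f,Lg\rangle+\langle Lf,g\rangle=-2\mathcal E(f,g),\qquad L^*=\mathcal RL\mathcal R .\tag{8}$$

Smooth compactly supported functions form a core for $L$, by the usual cutoff argument [15]. Indeed, a real square-integrable distributional solution of $(1+A+S)f=0$ is smooth by Hörmander's theorem. Multiply the equation by $\chi^2f$, where $\chi$ is a cutoff function of the total energy divided by $H$. This gives $\|\chi f\|^2\le C\|f\|^2/H$, and $H\to\infty$ yields $f=0$. Identities checked on the core therefore hold on the whole domain.

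Completing the square, with $w=\Gamma^{-1/2}M^{1/2}y_p$, gives

$$\bar y\cdot\Lambda^{-1}y=|w|^2+\sum_j\frac{|y_j+c_j\cdot w|^2}{r_j}.\tag{9}$$

So the momentum block of $\Lambda^{-1}$ is $B=M^{1/2}\mu M^{1/2}\le\tau$. The Schur complement inequality $\bar y_p\cdot B^{-1}y_p\le\bar y\cdot\Lambda y$ then implies

$$|y_p|^2\le\tau\,\bar y\cdot\Lambda y,\qquad|w|^2\le\bar y_p\cdot By_p\le\tau^2\,\bar y\cdot\Lambda y .\tag{10}$$

Finally, Eq. (6) and its transpose read, for arbitrary $y$ and $w$,

$$\Big|\sum_{r_j<r}c_jy_j\Big|^2\le\varepsilon(r)\sum_{r_j<r}r_j|y_j|^2,\qquad\sum_{r_j<r}\frac{|c_j\cdot w|^2}{r_j}\le\varepsilon(r)|w|^2 .\tag{11}$$

## 4. Results and discussion

**Main result.** *For every system of Section 3.1 and all $0<\omega_1<\omega_2$,*

$$\boxed{\;D(\omega_1)\le D(\omega_2)\left[1+\Big(1-\frac{\omega_1^2}{\omega_2^2}\Big)\,b(\omega_2)\right],\qquad b(\omega)=\omega^2\tau^2+\kappa W\;}\tag{12}$$

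*where*

$$W=\ell\sqrt{\frac{\omega}{2\nu}},\qquad\kappa=\Theta\,(\Theta+4\omega\tau),\qquad\Theta=\sqrt{1+\theta^2},\qquad\theta=2\omega\tau+2W^{2/5}.\tag{13}$$

*No smallness of $W$ or $\omega\tau$ is assumed. As both tend to zero, $\kappa\to1$, and the coefficient of neither term in $b$ can be reduced.*

Sections 4.1–4.3 prove the inequality, and Section 4.4 proves sharpness.

### 4.1 Slow and fast motions

We first show that

$$\big\|(r+i\omega-L)^{-1}\big\|\le\frac{\Theta}{|r+i\omega|}\qquad(r\ge0,\ \omega>0).\tag{14}$$

Call a mode slow if $r_j<\Omega=4\omega W^{-2/5}$, and fast otherwise. For a solvent at rest, take $\Omega=\infty$ and omit all mode terms. Let $\mathcal Q$ reverse $p$ and the fast $\xi_j$, leaving the slow modes unchanged. It is a self-adjoint involution that anticommutes with $A$. With $K_s=\sum_{\rm slow}c_j\partial_j$, it satisfies

$$K\mathcal Q=-\mathcal Q\,(K+2K_s).$$

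Let $g=(r+i\omega-L)f$. Then

$$\operatorname{Re}\langle f,g\rangle=r\|f\|^2+\mathcal E(f).\tag{15}$$

The quantities $\langle\mathcal Qf,f\rangle$, $\langle\mathcal Qf,Af\rangle$, $\langle\partial_j\mathcal Qf,\partial_jf\rangle$ and $\langle\mathcal QKf,Kf\rangle$ are all real. With $f_-=(f-\mathcal Qf)/2$, we therefore have

$$\operatorname{Im}\langle\mathcal Qf,g\rangle=\omega\big(\|f\|^2-2\|f_-\|^2\big)-2\operatorname{Im}\langle\mathcal QK_sf,Kf\rangle .$$

By Eq. (11), the last term is bounded in modulus by

$$2\sqrt{\varepsilon(\Omega)}\,\Big(\sum_jr_j\|\partial_jf\|^2\Big)^{1/2}\|Kf\|\le\sqrt{\varepsilon(\Omega)}\;\mathcal E(f).$$

The function $f_-$ has zero mean over the reversed variables. The Gaussian Poincaré inequality and Eq. (10) give

$$\|f_-\|^2\le\|\partial_pf\|^2+\sum_{\rm fast}\|\partial_jf\|^2\le(\tau+\Omega^{-1})\,\mathcal E(f).$$

Our choice of $\Omega$ makes $2\omega/\Omega=\tfrac12W^{2/5}$ and $\varepsilon(\Omega)=(4\sqrt2/\pi)W^{4/5}\le(\tfrac32W^{2/5})^2$. Hence

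$$\operatorname{Im}\langle\mathcal Qf,g\rangle\ge\omega\|f\|^2-\theta\,\mathcal E(f).\tag{16}$$

Multiply Eq. (15) by $\alpha=\max(r,\omega\theta)$, multiply Eq. (16) by $\omega$, and add. The coefficient of $\mathcal E(f)$ is non-negative. Also, $\alpha+i\omega\mathcal Q$ is $\sqrt{\alpha^2+\omega^2}$ times a unitary operator. Thus

$$(\alpha r+\omega^2)\|f\|^2\le\operatorname{Re}\langle(\alpha+i\omega\mathcal Q)f,g\rangle\le\sqrt{\alpha^2+\omega^2}\,\|f\|\,\|g\| .$$

If $r\ge\omega\theta$, this gives $\|f\|\le\|g\|/|r+i\omega|$. If $r<\omega\theta$, it gives $\|f\|\le\Theta\|g\|/(\omega+\theta r)$, and then $(\omega+\theta r)^2\ge\omega^2+r^2$. This proves Eq. (14) for $r>0$. The bound is uniform as $r\to0$, so $i\omega$ also belongs to the resolvent set and Eq. (14) holds there.

We can now define the response function $\psi=(i\omega-L)^{-1}v_z$. By Eqs. (1) and (8),

$$D(\omega)=\operatorname{Re}\langle v_z,\psi\rangle=\mathcal E(\psi).\tag{17}$$

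### 4.2 Comparison of two frequencies

For $a=1,2$, let $\psi_a$ be the response at $\omega_a$. Put $G_a=\langle v_z,\psi_a\rangle$ and $D_a=\operatorname{Re}G_a$, and let $\psi^-=(\psi-\mathcal R\psi)/2$ be the part that is odd under time reversal.

Insert $f=\bar\psi_1$ and $g=\psi_2$ into the two relations (8). Since $L$ is real and $\mathcal Rv_z=-v_z$, they give

$$G_1+G_2=i(\omega_1+\omega_2)\langle\bar\psi_1,\psi_2\rangle+2\mathcal E(\bar\psi_1,\psi_2),$$

$$G_2-G_1=i(\omega_2-\omega_1)\langle\mathcal R\bar\psi_1,\psi_2\rangle .$$

Combining these cancels the even parts of the scalar products:

$$\frac{\omega_2G_1-\omega_1G_2}{\omega_2-\omega_1}=\mathcal E(\bar\psi_1,\psi_2)+i(\omega_1+\omega_2)\langle\bar\psi_1,\psi_2^-\rangle .\tag{18}$$

The operator $S$ commutes with $\mathcal R$ and is boundedly invertible on odd functions. Define

$$I(\omega)=\langle\psi^-,S^{-1}\psi^-\rangle .$$

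The right side of Eq. (18) is the scalar product of $S^{1/2}\bar\psi_1$ with $S^{1/2}\psi_2+i(\omega_1+\omega_2)S^{-1/2}\psi_2^-$. These vectors have squared norms $D_1$ and $D_2+(\omega_1+\omega_2)^2I(\omega_2)$. The cross term vanishes because $\langle\psi_2,\psi_2^-\rangle$ is real.

Take the real part of Eq. (18), apply the Cauchy–Schwarz inequality, and subtract $(\omega_2-\omega_1)^2D_1D_2$ from both sides after clearing the denominator. The result is

$$(D_1-D_2)(\omega_2^2D_1-\omega_1^2D_2)\le(\omega_2^2-\omega_1^2)^2D_1\,I(\omega_2).$$

If $D_1>D_2$, the second factor on the left is at least $(\omega_2^2-\omega_1^2)D_1$. In all cases, therefore,

$$D_1-D_2\le(\omega_2^2-\omega_1^2)\,I(\omega_2).\tag{19}$$

Any decrease of the spectrum is thus controlled by the time-odd part of the response. It remains to prove that $\omega^2I\le bD$.

### 4.3 Water–cluster interaction and vortices

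At fixed $x$, let $\lambda_i$ be the eigenvalues of $\Lambda$. On Hermite polynomials, $S$ has the eigenvalues $\sum_in_i\lambda_i$, while $\partial^*\Lambda^{-1}\partial$ has the eigenvalues $\sum_in_i/\lambda_i$. For odd functions not all $n_i$ vanish, so the product of these two numbers is at least one. Hence

$$I\le\langle\partial\psi^-,\Lambda^{-1}\partial\psi^-\rangle\le\langle\partial\psi,\Lambda^{-1}\partial\psi\rangle .$$

Use Eqs. (9), (10) and (17) with $y=\partial\psi$ and $w=\Gamma^{-1/2}M^{1/2}\partial_p\psi$. They give $\|w\|^2\le\tau^2D$ and

$$I\le\tau^2D+2\sum_j\frac{\|\partial_j\psi\|\,\|c_j\cdot w\|}{r_j}+\sum_j\frac{\|\partial_j\psi\|^2}{r_j}.\tag{20}$$

The first term comes from the inertia of the particles, the last from the vortices, and the middle one from their coupling.

The potential does not act directly on the flow, so $\partial_j$ commutes with $A$. From $[\partial_j,\partial_l^*]=\delta_{jl}$ we get $\partial_jS=(S+r_j)\partial_j-c_j\cdot K$. Since $\partial_jv_z=0$, differentiating the equation for $\psi$ gives

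$$(r_j+i\omega-L)\,\partial_j\psi=c_j\cdot K\psi .\tag{21}$$

This holds at first as an identity of distributions. Both $\partial_j\psi$ and the right side are square integrable, and the test functions are a core for $L^*$, so $\partial_j\psi$ lies in the domain of $L$. Equation (14) now yields

$$\|\partial_j\psi\|\le\frac{\Theta\,\|c_j\cdot K\psi\|}{|r_j+i\omega|},\qquad\|K\psi\|^2\le D .\tag{22}$$

Let $h$ be a smooth function decreasing to zero. Writing $h(r_j)=-\int_{r_j}^\infty h'(r)\,dr$ and using Eq. (11), we obtain for any vector $V$

$$\sum_jh(r_j)\frac{|c_j\cdot V|^2}{r_j}\le|V|^2\int_0^\infty h\,d\varepsilon .\tag{23}$$

With $r=\omega s^2$ we have $d\varepsilon=(2\sqrt2/\pi)W\,ds$. The two integrals needed are

$$\int\frac{d\varepsilon}{r^2+\omega^2}=\frac{2\sqrt2\,W}{\pi\omega^2}\int_0^\infty\frac{ds}{1+s^4}=\frac W{\omega^2},$$

$$\int\frac{d\varepsilon}{|r+i\omega|}\le\frac W\omega\int_0^\infty\min(1,s^{-2})\,ds=\frac{2W}\omega .$$

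By Eqs. (22) and (23), the last term of Eq. (20) is at most $\Theta^2WD/\omega^2$. For the middle term, apply the Cauchy–Schwarz inequality with weights $1/(r_j|r_j+i\omega|)$, and then Eq. (23) to each factor. This bounds it by

$$2\Theta\,\frac{2W}{\omega}\,\|K\psi\|\,\|w\|\le\frac{4\Theta\tau WD}{\omega}.$$

Altogether,

$$\omega^2I\le\big[\omega^2\tau^2+\Theta(\Theta+4\omega\tau)W\big]D=bD .$$

With Eq. (19), this proves Eq. (12). ∎

Since $b(\omega)\to0$ as $\omega\to0$, Eq. (12) also shows that $D(0)=\lim_{\omega\to0}D(\omega)$ exists, and it extends to $\omega_1=0$.

The proof used only that $v_z$ is real, square integrable, odd and independent of $\xi$. The bound therefore also holds for the velocity of any smooth coordinate with bounded gradient, such as a folding coordinate of a polypeptide.

### 4.4 Attainment of the bound

Take one free particle with mass $m$ and friction $\gamma=6\pi\eta a$. In a solvent at rest, $D(0)/D(\omega)=1+\omega^2\tau^2$ with $\tau=m/\gamma$. This is equality in Eq. (12) at $\omega_1=0$, for every $\omega_2$.

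Now couple the particle to the modes $k<k_m$ of a large box, with constant $E_j$. This is the usual linearisation, and it satisfies our assumptions with $\ell=a$. The equations can be solved exactly:

$$D(\omega)=\operatorname{Re}\frac1{i\omega m+1/\hat\mu(\omega)},\qquad\hat\mu(\omega)=\frac1\gamma+\frac1{3\pi^2\eta}\int_0^{k_m}\frac{k^2\,dk}{k^2+i\omega/\nu}.$$

Let $ak_m$, $\omega/\nu k_m^2$ and $\omega\tau$ tend to zero. Then

$$\zeta=\hat\mu(0)\left[i\omega m+1/\hat\mu(\omega)\right]=1+i\omega\tau+(1+i)W[1+o(1)],$$

and so

$$\frac{D(0)}{D(\omega)}=\frac{|\zeta|^2}{\operatorname{Re}\zeta}=1+(\omega^2\tau^2+W)\,[1+o(1)].\tag{24}$$

This is the classical behaviour of a Brownian sphere [6,7], and it matches Eq. (12) in both terms. To leading order, no choice of interactions gives more thickening than a single rigid sphere with the same $\tau$ and $\ell$.

### 4.5 Rate thickening of molecular friction in G/W mixtures

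The function $b$ increases with $\omega$, $\tau$ and $\ell$. We evaluate it at $\omega=2\pi\times3$ kHz, the upper limit of the high-field measurements in [3]. We take $\nu=10^{-6}\,\mathrm{m^2/s}$, the value for water; the higher viscosity of the mixtures only tightens the bound. In each row, $\tau$ exceeds the value $2\ell^2/9\nu$ for a compact sphere with the density of water.

| $\ell$ | $\tau$ | Upper bound on thickening below 3 kHz |
|---|---|---|
| 1 nm | 1 ps | 0.01% |
| 10 nm | 1 ns | 0.1% |
| 100 nm | 10 ns | 1.1% |
| 600 nm | 1 μs | 9.1% |

We have not re-analysed the raw data of [3], and we use a ridge height of 10% only as an illustration. Such a ridge requires $\ell>0.6$ μm or $\tau>1$ μs, whatever the forces.

The constraint on the model of [3] is stronger. Its spectrum (Eq. (12) of that paper) is the limit of zero water mass of a system with $\ell=0$ and $\tau=m_c/\gamma$, where $m_c$ is the cluster mass. Our inequality passes to this limit. A 10% ridge then needs

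$$\frac{m_c}{\gamma}\ge\frac{\sqrt{0.1}}{\omega_2}\approx17\ \mu\mathrm s .$$

With the slip Stokes friction of a water molecule, $\gamma\approx1.8\times10^{-12}$ kg/s, each cluster would have to weigh about $3\times10^{-17}$ kg. That is the mass of $10^9$ water molecules, moving with the friction of one. Anharmonic forces and larger numbers of coupled molecules cannot lower this requirement.

The finite length and the higher harmonics of the echo train do not change the conclusion. Gaussian integration by parts and the Cauchy–Schwarz inequality give $|\langle v_z,\psi\rangle|^2\le\langle\mu_{zz}\rangle\,\mathcal E(\psi)$, where $\mu_{zz}$ is the tagged diagonal element of $\mu$. By Eq. (17), $D(\omega)\le D_s=k_BT\langle\mu_{zz}\rangle$, the short-time diffusion coefficient.

Insert Eq. (12) into Eq. (3) and split the integral at any $y=Y$. The weight above $Y$ is at most $12/Y^2$, and $\int y^{1/2}dP\le12^{1/4}$. For spacings $t_1>t_2$ and any common echo number, including $n\to\infty$, we obtain

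$$\frac{D_{\rm app}(t_1)-D_{\rm app}(t_2)}{D_s}\le\frac{12}{Y^2}+\frac{12\tau^2}{t_2^2}+12^{1/4}\,\kappa(Y/t_2)\,\frac{\ell}{\sqrt{2\nu t_2}} .\tag{25}$$

For $t_2=1/6000$ s, $\ell=10$ nm, $\tau=1$ ns and $Y=300$, the right side is below 0.13%.

## 5. Conclusion

Equation (12) replaces a qualitative harmonic account of rate thickening by a sharp bound. It holds for arbitrary interactions and includes the inertia of both the particles and the solvent. Interactions may make the VAS rise steeply, but the extent to which it can fall is set by $\omega^2\tau^2$ and $\ell\sqrt{\omega/2\nu}$. For hydration clusters and protein-sized aggregates both are negligible at kilohertz frequencies. In these models, thickening at such frequencies cannot appreciably affect protein folding.

The result assumes thermal equilibrium, Markovian friction and a Newtonian solvent in Stokes flow. For a solvent at rest it holds for any number of particles. For a moving solvent it is informative when the force-carrying aggregate is smaller than $\sqrt{2\nu/\omega}$, about 10 μm at 3 kHz. It does not exclude effects of larger structures, and it does not address the non-exponential decay of the first echoes.

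We do not dispute the recorded echoes, and we have not established the cause of the ridge. Candidates outside the model include convection, off-resonance coherence pathways [16], and proton exchange between water and glycerol. Exchange adds a relaxation rate that decreases with pulse frequency [17]. It would resemble a ridge unless the zero-gradient reference is taken at every pulse spacing. Varying the gradient at fixed spacing would test this possibility, because attenuation by diffusion is quadratic in the gradient while exchange relaxation is independent of it.
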